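\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{qst}{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{stp}[thm]{Setup}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\GL}{GL}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\Cy}{\mathrm{Z}}
\newcommand{\HH}{\mathrm{H}}

\begin{document}

\title{Flat Gorenstein projective modules need not be projective}
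\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gorenstein projective module of finite projective dimension is projective. Bazzoni, Cort\'es-Izurdiaga and Estrada asked whether a flat Gorenstein projective module must be projective too. We show that the answer is negative, over a two-sided noetherian ring and also over a commutative ring. Both rings have cardinality $\aleph_\omega$, which is the least possible. The modules are cycles in a tensor product of two complexes, whose total acyclicity is proved using the objectwise pure exact structure on complexes. Moreover, we characterise the algebras that yield such a module after tensoring with a fixed quantum torus. A finite-dimensional algebra does so if and only if its big finitistic dimension is infinite.
\end{abstract}

\maketitle

\section{Introduction}

A module over a ring $R$ is Gorenstein projective if it is a cycle in an acyclic complex of projective modules
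\[
\cdots\longrightarrow T^{-1}\longrightarrow T^0\longrightarrow T^1\longrightarrow\cdots
\]
which stays acyclic under $\Hom_R(-,L)$ for all projective modules $L$. The projective dimension of such a module is either zero or infinite \cite[Prop.~2.27]{Hol04}. One may ask whether finite \emph{flat} dimension already forces projectivity. After passing to a syzygy, this becomes the following question of Bazzoni, Cort\'es-Izurdiaga and Estrada \cite[Question~3.8]{BCE20}, which is recorded as open in \cite[Rem.~3.7]{Fre26}.

\begin{qst}
Is every flat Gorenstein projective module projective?
\end{qst}

The answer is known to be positive in each of the following situations.
\begin{itemize}
\item The complex $T$ is periodic, as it is for strongly Gorenstein projective modules \cite{BG00}.
\item The module is projectively coresolved Gorenstein flat, or PGF for short \cite[Thm.~4.4]{SS20}.
\item The ring has cardinality less than $\aleph_\omega$, since flat modules then have finite projective dimension \cite{Sim74}.
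\end{itemize}

For a long time it seemed possible that all Gorenstein projective modules are PGF. Zhang has recently disproved this by constructing Gorenstein projective modules that are not Gorenstein flat, over coherent rings \cite{Zha26a} and over commutative coherent rings \cite{Zha26b}. A noetherian example is given in \cite{EOG26}. These results do not answer the question, since a flat module is Gorenstein flat. Moreover, the modules in \cite{Zha26a,EOG26} are strongly Gorenstein projective, so the first item above applies to their syzygies. Our main result is a negative answer (see Theorem~\ref{thm:A}).

\begin{thmA}
There are a two-sided noetherian ring and a commutative ring, both of cardinality $\aleph_\omega$, each of which has a flat Gorenstein projective module that is not projective. No ring with such a module has smaller cardinality, and none is both commutative and noetherian.
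\end{thmA}

Our method has parallels in the relative $Q$-shaped homological algebra of Slaftsos and Vit\'oria \cite{SV26}. They build totally acyclic complexes by tensoring a complex over a shape with a coefficient module, and they compute cohomology one tensor factor at a time \cite[\S4.4]{SV26}. They also vary the objectwise exact structure. Having fewer conflations gives more cofibrant objects, and the trivial objects are still detected by applying $\Hom(N,-)$ for relative projectives $N$ \cite[Thm.~B]{SV26}.

In their setting the first tensor factor is already totally acyclic. Here it is only acyclic, and the coefficient is a flat module with no maps or extensions to free modules. The pure exact structure is what makes the tensor product totally acyclic in this case. If the first factor is also bounded below, then the product has flat cycles. This leads to the following characterisation (see Theorem~\ref{thm:B}).

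\begin{thmB}
Let $k$ be a field of cardinality at least $\aleph_\omega$. There is a $k$-algebra $B$, which can be chosen either commutative or two-sided noetherian, such that the following are equivalent for every $k$-algebra $C$:
\begin{enumerate}
\item[(i)] $B\otimes_kC$ has a flat Gorenstein projective module that is not projective;
\item[(ii)] there is a bounded below acyclic complex of flat $C$-modules that is not pure acyclic.
\end{enumerate}
If $C$ is finite-dimensional, they hold if and only if the big finitistic dimension of $C$ is infinite.
\end{thmB}

The examples separate several classes and invariants (see Corollary~\ref{cor:C}). Part (a) recovers the existence of Gorenstein projective modules that are not Gorenstein flat.

\begin{thmC}
Let $R$ be either of the rings of Theorem~A. The following statements hold.
\begin{enumerate}
\item[(a)] For every $n\geq0$ there is a Gorenstein projective $R$-module of infinite projective dimension whose flat dimension and Gorenstein flat dimension are equal to $n$.
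\item[(b)] There is an $R$-module which is Gorenstein projective and Gorenstein flat, but not PGF.
\item[(c)] There is a hereditary abelian model structure on $R$-modules in which every module is fibrant and some flat module is cofibrant and non-trivial.
\end{enumerate}
\end{thmC}

Two ingredients have close precedents. The algebra $B$ is a quantum torus. The idea of using one to obtain a noetherian ring of cardinality $\aleph_\omega$ in this area is taken from \cite{EOG26}; we prove everything that we need about $B$, but claim no priority for it. Secondly, complexes as in Theorem~B(ii) have been studied by Rickard \cite{Ric19} and Positselski \cite{Pos24}. They exist over some noetherian rings, by \cite{Sha26} or by the failure of the finitistic dimension conjecture \cite{OAI26}. We give a direct example that stays noetherian after tensoring with $B$, and we also construct a commutative example. No proof below depends on the preprints mentioned in this paragraph.

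\subsection*{Notation and conventions}
Modules are left modules unless stated otherwise. Complexes are indexed cohomologically, and $\Cy^j(X)$ denotes the module of cycles in degree $j$. Tensor products of complexes are totalised with direct sums and Hom complexes with products. The letter $k$ denotes a field and $\otimes$ means $\otimes_k$. We write $\fd$ for flat dimension. For a bimodule $M$ over a ring $U$, the trivial extension $U\ltimes M$ is the ring $U\oplus M$ with $M^2=0$.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects facts on purity and on totally acyclic complexes. Section~\ref{sec:construction} contains the general construction, which takes as input a module over an algebra $B$ and a complex over an algebra $C$. We produce the former in Section~\ref{sec:torus} and the latter in Section~\ref{sec:rays}. In Section~\ref{sec:main} we deduce the theorems above.

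\section{Preliminaries}\label{sec:prelim}

\subsection{The objectwise pure exact structure}

A complex $X$ of modules over a ring $A$ is \textbf{pure acyclic} if $\Hom_A(N,X)$ is acyclic for every finitely presented module $N$. Equivalently, $M\otimes_AX$ is acyclic for every right module $M$. An acyclic complex of flat modules is pure acyclic if and only if its cycles are flat.

The pure acyclic complexes are the trivial objects of the model structure that \cite[Thm.~B]{SV26} attaches to the objectwise pure exact structure on complexes. Part (a) below says that every complex of projectives is cofibrant for it. This is false in general for the abelian exact structure.

\begin{thm}\label{thm:pure}
Let $A$ be a ring.
\begin{enumerate}
\item[(a)] \textup{(\cite[Thm.~3.6]{Emm16}, \cite[Thm.~5.4]{Sto14})} If $Y$ is a complex of projective modules and $X$ is a pure acyclic complex, then $\Hom_A(Y,X)$ is acyclic.
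\item[(b)] \textup{(\cite[Prop.~8.1 and Thm.~8.6]{Nee08})} For every complex $X$ of flat modules there are a complex $Y$ of projective modules and a morphism $Y\to X$ with pure acyclic cone.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:tensor}
If $X$ is pure acyclic, then $Z\otimes_AX$ is acyclic for every complex $Z$ of right modules.
\end{lem}

\begin{proof}
For bounded $Z$ use induction on the number of non-zero terms. Any complex is the union of its bounded subcomplexes, and these form a directed system.
\end{proof}

\subsection{Gorenstein projective modules}

An acyclic complex $T$ of projective $A$-modules is \textbf{totally acyclic} if $\Hom_A(T,L)$ is acyclic for every projective module $L$. Its cycles are called \textbf{Gorenstein projective}. A module is \textbf{Gorenstein flat} (respectively, \textbf{PGF}) if it is a cycle in an acyclic complex of flat (respectively, projective) modules which stays acyclic after tensoring with any injective right module.

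\begin{lem}\label{lem:contractible}
The following conditions are equivalent for a totally acyclic complex $T$:
\begin{enumerate}
\item[(i)] $T$ is contractible;
\item[(ii)] some $\Cy^j(T)$ is projective;
\item[(iii)] the flat dimensions of the modules $\Cy^j(T)$ have a finite upper bound.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (i) implies (ii) and (iii). If $\Cy^j(T)$ is projective, then $T^{j-1}\to\Cy^j(T)$ splits, and $\Cy^j(T)\to T^j$ splits by total acyclicity. So $\Cy^{j\pm1}(T)$ are projective, and (i) follows by induction. If $d$ is a bound as in (iii), then each $\Cy^j(T)$ is flat, being a $d$-th syzygy of $\Cy^{j+d}(T)$. Thus $T$ is pure acyclic, and its identity is null-homotopic by Theorem~\ref{thm:pure}(a).
\end{proof}

\begin{dfn}
An \textbf{impure ray} over $A$ is an acyclic complex $X$ of flat $A$-modules, with $X^i=0$ for $i<0$, which is not pure acyclic.
\end{dfn}

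\begin{cor}\label{cor:necessary}
A ring with a non-projective flat Gorenstein projective module has an impure ray.
\end{cor}

\begin{proof}
Write the module as $G=\Cy^1(T)$ with $T$ totally acyclic, and consider $0\to G\to T^1\to T^2\to\cdots$. The modules $\Cy^j(T)$ with $j\leq1$ are flat. If this complex were pure acyclic, the remaining cycles of $T$ would be flat too, and $G$ would be projective by Lemma~\ref{lem:contractible}.
\end{proof}

\begin{exa}\label{exa:Canonaco}
The simplest impure ray is due to Canonaco (see \cite{Pos24}). Over the monomial algebra $C=k\langle y_0,y_1,\dots\rangle/(y_ny_{n+1}\mid n\geq0)$, the complex
\[
0\longrightarrow C\xrightarrow{\ \cdot y_0\ }C\xrightarrow{\ \cdot y_1\ }C\longrightarrow\cdots
\]
is acyclic, and applying $k\otimes_C-$ makes its differential zero.
\end{exa}

\section{Flat Gorenstein projective modules from impure rays}\label{sec:construction}

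\begin{dfn}
A module $F$ over a ring $B$ is \textbf{invisible} if it is flat and non-zero, and $\Ext^i_B(F,L)=0$ for all $i\geq0$ and all free modules $L$.
\end{dfn}

\begin{stp}\label{stp:main}
Let $B$ and $C$ be $k$-algebras and put $R=B\otimes C$. Let $F$ be an invisible $B$-module, with projective resolution $P\to F$.
\end{stp}

\begin{prp}\label{prp:key}
In Setup~\ref{stp:main}, let $Y$ be any complex of projective $C$-modules. Then $T=P\otimes Y$ is a complex of projective $R$-modules, and the following statements hold.
\begin{enumerate}
\item[(a)] The complex $\Hom_R(T,L)$ is acyclic for every projective $R$-module $L$.
\item[(b)] For every right $R$-module $M$, the map $M\otimes_RT\to(M\otimes_BF)\otimes_CY$ is a quasi-isomorphism.
\end{enumerate}
\end{prp}

\begin{proof}
The terms of $T$ are direct sums of the projective modules $P^i\otimes Y^j$.

(a) We may assume that $L=B\otimes V$ for a free $C$-module $V$. Put $W=\Hom_B(P,L)$, a complex of $C$-modules. For a finitely presented $C$-module $N$ we have
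\[
\Hom_C(N,W)\cong\Hom_B\big(P,\Hom_C(N,B\otimes V)\big)\cong\Hom_B\big(P,B\otimes\Hom_C(N,V)\big).
\]
The second isomorphism holds because $N$ is finitely generated. The $B$-module $B\otimes\Hom_C(N,V)$ is free and $F$ is invisible, so this complex is acyclic. Hence $W$ is pure acyclic. By adjunction $\Hom_R(T,L)\cong\Hom_C(Y,W)$, which is acyclic by Theorem~\ref{thm:pure}(a).

(b) Since $F$ is flat, the cone $P'$ of $P\to F$ is pure acyclic. The cone of the map in question is $M\otimes_R(P'\otimes Y)\cong(M\otimes_CY)\otimes_BP'$, and this is acyclic by Lemma~\ref{lem:tensor}.
\end{proof}

\begin{thm}\label{thm:construction}
In Setup~\ref{stp:main}, suppose that $C$ has an impure ray. Then $R$ has a flat Gorenstein projective module that is not projective.
\end{thm}

\begin{proof}
Let $X$ be an impure ray over $C$. Choose $Y\to X$ as in Theorem~\ref{thm:pure}(b) and put $T=P\otimes Y$. The cone of $Y\to X$ is pure acyclic, so Proposition~\ref{prp:key}(b) gives
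\begin{equation}\label{eq:homology}
\HH^i(M\otimes_RT)\cong\HH^i\big((M\otimes_BF)\otimes_CX\big)
\end{equation}
for all right $R$-modules $M$ and all $i$. We use this three times.

For $M=R$, the right-hand side is $F\otimes\HH^i(X)=0$. So $T$ is acyclic, and it is totally acyclic by Proposition~\ref{prp:key}(a). Hence $G=\Cy^1(T)$ is Gorenstein projective.

The complex $\cdots\to T^{-1}\to T^0$ is a projective resolution of $G$. As $X^{-1}=0$, we obtain
\[
\Tor_1^R(M,G)=\HH^{-1}(M\otimes_RT)=0
\]
for all $M$. Hence $G$ is flat.

Finally, choose a right $C$-module $M'$ such that $M'\otimes_CX$ is not acyclic. For $M=B\otimes M'$, the right-hand side of \eqref{eq:homology} is $F\otimes\HH^i(M'\otimes_CX)$, which is non-zero for some $i$. So $T$ is not contractible, and $G$ is not projective by Lemma~\ref{lem:contractible}.
\end{proof}

\section{Invisible modules over quantum tori}\label{sec:torus}

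\begin{stp}\label{stp:torus}
Let $|k|\geq\aleph_\omega$. Divide $\NN$ into consecutive blocks $I_1,I_2,\dots$ with $|I_n|=n$. Choose $q_{ij}\in k^\times$ for $i<j$, with $q_{ij}=1$ whenever $i$ and $j$ lie in the same block. Put
\[
B=k\langle x_i^{\pm1}\mid i\in\NN\rangle\big/(x_jx_i-q_{ij}x_ix_j\mid i<j).
\]
We call $B$ \textbf{generic} if the $q_{ij}$ with $i$ and $j$ in different blocks are multiplicatively independent.
\end{stp}

Generic choices exist, since $k$ has infinite transcendence degree over its prime field. If all $q_{ij}$ equal $1$, then $B$ is commutative.

We recall some standard facts. The ordered monomials $x^a$, for $a\in\ZZ^{(\NN)}$, form a basis of $B$. For a finite set $J\subseteq\NN$, the subalgebra $B_J$ generated by the $x_i^{\pm1}$ with $i\in J$ is an iterated skew Laurent extension of $k$, and so a noetherian domain. Write $S_J=B_J\setminus\{0\}$, and let $\Delta_J$ be the skew field of fractions of $B_J$. The algebra $B$ is free over $B_J$ on either side, with a basis of monomials that normalise $B_J$. Consequently $S_J$ is an Ore set in $B$, and $S_J^{-1}B\cong B\otimes_{B_J}\Delta_J$. The same holds with $B$ replaced by $B_{J'}$ for any finite $J'\supseteq J$. Finally, $B$ is an Ore domain, being a directed union of Ore domains.

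\subsection{The skew field of fractions is invisible}

The dependence of the homological invariants of a rational function field on the size of the ground field goes back to Osofsky \cite{Oso68} and Gruson \cite{Gru73}. We need the following form of it.

\begin{lem}\label{lem:vanishing}
Let $n\geq1$ and let $k'$ be a field with $|k'|\geq\aleph_{n-1}$. Let $A=k'[t_1^{\pm1},\dots,t_n^{\pm1}]$, with field of fractions $K$. Then $\Ext^i_A(K,L)=0$ for all $i<n$ and all free $A$-modules $L$.
\end{lem}

\begin{proof}
For $n=1$ this holds because a free module has no non-zero divisible submodule. Assume the statement for $n$. Let $|k'|\geq\aleph_n$, let $A=k'[t_1^{\pm1},\dots,t_n^{\pm1},s^{\pm1}]$, and let $L=A^{(\Omega)}$ for a set $\Omega$.

Choose a subfield $k_0\subseteq k'$ of cardinality $\aleph_{n-1}$. Put $A_0=k_0[t_1^{\pm1},\dots,t_n^{\pm1}]$, with field of fractions $K_0$. Since $K\Lot_{A_0}K_0\cong K$, we have
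\[
\RHom_A(K,L)\cong\RHom_A\big(K,\RHom_{A_0}(K_0,L)\big).
\]
The module $L$ is free over $A_0$, so by induction $\RHom_{A_0}(K_0,L)$ has no cohomology below degree $n$. It follows that $\Ext^i_A(K,L)=0$ for $i<n$, and that
\[
\Ext^n_A(K,L)\cong\Hom_A(K,E),\qquad\text{where } E=\Ext^n_{A_0}(K_0,L).
\]
It now suffices to show that an element $\xi$ of $\bigcap_{\mu\in k'}(s-\mu)E$ is zero.

The $A_0$-module $K_0$ has a free resolution whose terms have cardinality at most $\aleph_{n-1}$. A cocycle representing $\xi$ therefore takes values in
\[
L_1=A_0^{(\Omega)}\otimes_{k_0}k_1[s^{\pm1}]\subseteq L
\]
for some field $k_0\subseteq k_1\subseteq k'$ of cardinality $\aleph_{n-1}$. So $\xi$ is the image of a class $\xi_1\in\Ext^n_{A_0}(K_0,L_1)$.

Choose $\mu\in k'$ transcendental over $k_1$. Evaluation at $\mu$ is an injective $k_0$-linear map $k_1[s^{\pm1}]\to k'$. Hence the composite
\[
L_1\longrightarrow L\longrightarrow L/(s-\mu)L=A_0^{(\Omega)}\otimes_{k_0}k'
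\]
is a split monomorphism of $A_0$-modules. Since $\xi\in(s-\mu)E$, the image of $\xi_1$ in $\Ext^n_{A_0}(K_0,L/(s-\mu)L)$ vanishes. Thus $\xi_1=0$, and so $\xi=0$.
\end{proof}

\begin{prp}\label{prp:invisible}
In Setup~\ref{stp:torus}, the skew field of fractions $F$ of $B$ is an invisible $B$-module.
\end{prp}

\begin{proof}
The module $F$ is non-zero, and it is flat because it is an Ore localisation. Let $L$ be a free $B$-module and fix $n\geq1$. The algebra $A=B_{I_n}$ is a commutative Laurent polynomial ring in $n$ variables. Put $K=\Delta_{I_n}$ and $B'=S_{I_n}^{-1}B\cong B\otimes_AK$. As $B$ is free over $A$ on both sides, Lemma~\ref{lem:vanishing} gives
\[
\Ext^i_B(B',L)\cong\Ext^i_A(K,L)=0\qquad\text{for } i<n.
\]
Every $B'$-module is a quotient of a free $B'$-module by a $B'$-submodule. Induction on $i$ therefore shows that $\Ext^i_B(N,L)=0$ for all $B'$-modules $N$ and all $i<n$. This applies to $N=F$, and $n$ was arbitrary.
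\end{proof}

Together with Example~\ref{exa:Canonaco} and Theorem~\ref{thm:construction}, this already answers the question in the introduction. The remaining work serves to make the ring noetherian or commutative.

\subsection{The generic torus is noetherian}

The arguments here follow the classical study of quantum tori by localisation at subtori \cite{MP88,BrG00}. Fix a finite set $J\subseteq\NN$ and put $A=B_J$. Let $\Gamma\subseteq k^\times$ be the subgroup generated by the $q_{ij}$ with $i,j\in J$. We call an automorphism $\sigma$ of $A$ \textbf{aperiodic} if $\sigma(x^h)=\chi(h)x^h$ for a homomorphism $\chi\colon\ZZ^J\to k^\times$ such that $\chi(h)\notin\Gamma$ for all $h\neq0$. The twist of a module $N$ by $\sigma$ is denoted by ${}^\sigma N$.

\begin{lem}\label{lem:aperiodic}
Every non-zero finitely generated torsion $A$-module has a non-zero submodule $N$ such that, for every aperiodic $\sigma$, no non-zero module embeds into both $N$ and ${}^\sigma N$.
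\end{lem}

\begin{proof}
For $J'\subseteq J$, the $S_{J'}$-torsion elements of a module form a submodule. Passing to a non-zero submodule finitely many times, we obtain a module $N$ which, for each $J'\subseteq J$, is either $S_{J'}$-torsion or $S_{J'}$-torsion-free. Choose $J'$ maximal such that $N$ is $S_{J'}$-torsion-free. Then $J'\neq J$. Put $\Delta=\Delta_{J'}$ and $V=S_{J'}^{-1}N$.

Let $m\in N$ and $i\in J\setminus J'$. By maximality, $m$ is annihilated by a non-zero element of $B_{J'\cup\{i\}}$. Hence the elements $x_i^jm$, for $j\in\ZZ$, span a finite-dimensional $\Delta$-subspace of $V$. Starting from finitely many generators of $N$ and applying this to one variable at a time, we see that $r=\dim_\Delta V$ is finite. Replace $N$ by a non-zero submodule for which $r$ is least. Then $r\geq1$, and all non-zero submodules of $N$ have localisation $V$.

Suppose that a non-zero module embeds into both $N$ and ${}^\sigma N$, with $\sigma$ aperiodic. Localising, we obtain an additive bijection $\varphi\colon V\to V$ with $\varphi(av)=\sigma(a)\varphi(v)$ for all $a\in S_{J'}^{-1}A$. Fix $i\in J\setminus J'$, let $\epsilon_i\in\ZZ^J$ be the corresponding basis vector, and write $\tau(d)=x_idx_i^{-1}$ for $d\in\Delta$. Choose a $\Delta$-basis $v_1,\dots,v_r$ of $V$, and define $X,\Phi\in\GL_r(\Delta)$ by
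\[
x_iv_j=\sum_lX_{jl}v_l\qquad\text{and}\qquad\varphi(v_j)=\sum_l\Phi_{jl}v_l.
\]
The equations $\varphi(x_iv_j)=\chi(\epsilon_i)\,x_i\varphi(v_j)$ say that
\begin{equation}\label{eq:matrices}
\sigma(X)\,\Phi=\chi(\epsilon_i)\,\tau(\Phi)\,X.
\end{equation}

Order $\ZZ^{J'}$ lexicographically. If $f\in S_{J'}$ has leading term $cx^h$, put $\nu(f)=(h,c\Gamma)$. This defines a multiplicative map to the abelian group $\ZZ^{J'}\times k^\times/\Gamma$. It extends to $\Delta^\times$, and then by the Dieudonn\'e determinant to a homomorphism
\[
\nu\colon\GL_r(\Delta)\longrightarrow\ZZ^{J'}\times k^\times/\Gamma.
\]
If $\nu(X)=(h,c\Gamma)$, then $\nu(\sigma(X))=(h,c\chi(h)\Gamma)$. Indeed, this rule holds for elementary and diagonal matrices, which generate $\GL_r(\Delta)$. Likewise $\nu(\tau(\Phi))=\nu(\Phi)$, because $\tau$ rescales monomials by elements of $\Gamma$.

Applying $\nu$ to \eqref{eq:matrices} now gives $\chi(h-r\epsilon_i)\in\Gamma$. But $h\in\ZZ^{J'}$ and $i\notin J'$, so $h-r\epsilon_i\neq0$. This contradicts aperiodicity.
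\end{proof}

\begin{thm}\label{thm:noetherian}
If $B$ is generic, then it is left and right noetherian.
\end{thm}

\begin{proof}
The opposite algebra is again generic, so it suffices to treat left ideals. Any non-zero $f\in B$ lies in $A=B_J$, where $J=I_1\cup\dots\cup I_n$ for some $n$. We have $B/Bf\cong B\otimes_A(A/Af)$, and $A/Af$ is torsion. So it is enough to prove that the exact functor $B\otimes_A-$ sends finitely generated torsion modules to noetherian modules.

Suppose not. Since $A$ is noetherian, there is a counterexample $N_0$ such that no proper quotient of $N_0$ is a counterexample. Choose $N\subseteq N_0$ as in Lemma~\ref{lem:aperiodic}. As an $A$-module,
\[
B\otimes_AN=\bigoplus_{a\in\ZZ^{(\NN\setminus J)}}x^a\otimes N,\qquad\text{with } x^a\otimes N\cong{}^{\sigma_a}N\ \text{ and }\ \sigma_a(b)=x^{-a}bx^a.
\]
The automorphism $\sigma_a$ multiplies $x^h$ by $\prod_{i\in J,\,j\notin J}q_{ij}^{-h_ia_j}$. Since $B$ is generic, $\sigma_a$ is aperiodic for $a\neq0$.

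Let $W$ be a non-zero $B$-submodule of $B\otimes_AN$. Choose a finite set $Z$ of least cardinality such that
\[
W_Z=W\cap\bigoplus_{a\in Z}x^a\otimes N\neq0.
\]
Multiplying by a monomial, we may assume that $0\in Z$. By minimality, $W_Z$ embeds into $x^a\otimes N$ for each $a\in Z$. The choice of $N$ therefore forces $Z=\{0\}$. Thus $W$ contains $B\otimes_AN'$ for some non-zero $N'\subseteq N$, and $(B\otimes_AN)/W$ is a subquotient of the noetherian module $B\otimes_A(N_0/N')$.

So every proper quotient of $B\otimes_AN$ is noetherian, and hence $B\otimes_AN$ is noetherian. As $B\otimes_A(N_0/N)$ is noetherian too, so is $B\otimes_AN_0$. This is a contradiction.
\end{proof}

\section{Examples of impure rays}\label{sec:rays}

\subsection{Commutative rings}

The idea is to imitate Example~\ref{exa:Canonaco} using flat modules whose tensor squares vanish.

\begin{prp}\label{prp:commutative}
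Over any field $k$ there is a commutative algebra of countable dimension with an impure ray.
\end{prp}

\begin{proof}
Let $D=k[c_s\mid s\in\NN\times\NN]/(c_s^2\mid s\in\NN\times\NN)$. For $S\subseteq\NN\times\NN$, let $E_S$ be the direct limit of copies of $D$ indexed by the finite subsets of $S$, where the transition map for $S'\subseteq S''$ is multiplication by $\prod_{s\in S''\setminus S'}c_s$. The module $E_S$ is flat. It is non-zero because a product of distinct variables is non-zero. Moreover,
\[
E_S\otimes_DE_{\tilde S}\cong E_{S\cup\tilde S}\ \text{ if } S\cap\tilde S=\emptyset,\qquad E_S\otimes_DE_{\tilde S}=0\ \text{ if } S\cap\tilde S\text{ is infinite}.
\]
For the second claim, adjoin the same new element $s$ to both finite index sets; the transition map is then $c_s^2=0$.

For a finite set $J\subseteq\NN$ put $E(J)=E_{(\NN\setminus J)\times\NN}$. Define flat $D$-modules
\[
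M=\bigoplus_{i\in\NN}E_{\{i\}\times\NN}\qquad\text{and}\qquad Y_n=\bigoplus_{|J|=n}E(J)^{(\NN)}\quad(n\geq0).
\]
The rules above give $M\otimes_DE(J)\cong\bigoplus_{i\in J}E(J\setminus\{i\})$. Hence $M\otimes_DY_0=0$. Also $M\otimes_DY_{n+1}\cong Y_n$, since on both sides each $E(J)$ with $|J|=n$ occurs countably infinitely often.

Let $C=D\ltimes M$, and consider the flat $C$-modules $X^n=C\otimes_DY_n=Y_n\oplus(M\otimes_DY_n)$ for $n\geq0$. The composites
\[
X^n\twoheadrightarrow Y_n\cong M\otimes_DY_{n+1}\hookrightarrow X^{n+1}
\]
are $C$-linear. The kernel of the $n$-th one is $M\otimes_DY_n$. This is the image of the previous one if $n\geq1$, and it is zero if $n=0$. So $X$ is an acyclic complex. The complex $D\otimes_CX$ has non-zero terms $Y_n$ and zero differential, so $X$ is not pure acyclic.
\end{proof}

The next observation is closely related to Rickard's theorem that injectives generate for commutative noetherian rings \cite{Ric19}. We include a proof for completeness.

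\begin{prp}\label{prp:commnoeth}
A commutative noetherian ring $A$ has no impure ray.
\end{prp}

\begin{proof}
Suppose that $X$ is one. Let $n$ be least such that the functor $\Theta=\HH^n(-\otimes_AX)$ on modules is non-zero. Then $\Theta$ is left exact and preserves direct limits. So it is non-zero on $A/\mathfrak p$ for some prime $\mathfrak p$, and hence on the residue field $\kappa(\mathfrak p)$.

Let $K$ be the Koszul complex over $A_{\mathfrak p}$ on generators of the maximal ideal, and let $\HH^m(K)$ be its lowest non-zero cohomology module. This module has finite length over $A_{\mathfrak p}$, so it contains $\kappa(\mathfrak p)$. By truncating $K$ and using the minimality of $n$, we see that $\Theta(\HH^m(K))$ embeds into $\HH^{n+m}(K\otimes_AX)$. The latter is zero, because $K$ is a bounded complex of flat modules and $X$ is acyclic. This contradicts $\Theta(\kappa(\mathfrak p))\neq0$.
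\end{proof}

\subsection{Noetherian rings}

The following criterion adapts Rickard's argument for finite-dimensional algebras \cite[\S4]{Ric19}.

\begin{prp}\label{prp:findim}
Let $C$ be a right noetherian ring with a nilpotent ideal $\mathfrak n$ such that $C/\mathfrak n$ has finite right global dimension $g$. Then $C$ has an impure ray if and only if there are $C$-modules of arbitrarily large finite flat dimension.
\end{prp}

\begin{proof}
The cycles of an impure ray have finite flat dimension. If these dimensions were bounded, all cycles would be flat by dimension shifting. This proves one implication.

Conversely, let $\fd N=d<\infty$. Then $\Tor^C_d(M,N)\neq0$ for some right module $M$, and we may assume $M\mathfrak n=0$ because $\mathfrak n$ is nilpotent. Resolving $M$ by projective $C/\mathfrak n$-modules shows that $\Tor^C_{d-c}(C/\mathfrak n,N)\neq0$ for some $0\leq c\leq g$. We can therefore find a single $c$, and modules $N_j$ of strictly increasing finite flat dimensions $d_j$, such that $\Tor^C_{d_j-c}(C/\mathfrak n,N_j)\neq0$ for all $j$.

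Let $X_j$ be a flat resolution of $N_j$ placed in degrees $0,\dots,d_j$, and put
\[
X=\prod_jX_j\Big/\bigoplus_jX_j=\varinjlim_m\prod_{j\geq m}X_j.
\]
Its terms are flat, since products of flat left modules over a right noetherian ring are flat. It is acyclic, since in each degree at most one $X_j$ has cohomology. As $C/\mathfrak n$ is finitely presented, tensoring with it preserves products, and so
\[
\HH^c(C/\mathfrak n\otimes_CX)\cong\varinjlim_m\prod_{j\geq m}\Tor^C_{d_j-c}(C/\mathfrak n,N_j)\neq0.\qedhere
\]
\end{proof}

Assume now that $k$ has characteristic zero. Let $W=k\langle z_1,z_2,\partial_1,\partial_2\rangle$ be the second Weyl algebra, graded by $\deg z_i=1$ and $\deg\partial_i=-1$. Let $U$ be the enveloping algebra of $\mathfrak{gl}_2(k)$, which is noetherian of global dimension four. The assignment $e_{ij}\mapsto z_i\partial_j$ defines a surjection $U\to W_0$. It makes $M=W_{-1}$ a $U$-bimodule, generated on either side by $\partial_1$ and $\partial_2$.

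\begin{prp}\label{prp:noethray}
The algebra $C=U\ltimes M$ has an impure ray. Moreover, $B\otimes C$ is two-sided noetherian for every two-sided noetherian $k$-algebra $B$.
\end{prp}

\begin{proof}
The ring $B\otimes U$ has a filtration whose associated graded ring is a polynomial ring over $B$ in four variables, so it is noetherian. The ring $B\otimes C$ is finitely generated over it on both sides. This proves the second claim and shows that $C$ is noetherian. By Proposition~\ref{prp:findim} with $\mathfrak n=M$, it remains to find $C$-modules of arbitrarily large finite flat dimension.

The element $e=e_{11}+e_{22}$ is central in $U$, and $em=m(e-1)$ for $m\in M$. For $n\in\ZZ$, let $\mathcal F_n$ be the class of finite-dimensional $W_0$-modules on which $e$ acts as $n$. For $n\geq0$ it contains the module $Y_n$ of homogeneous polynomials of degree $n$ in $z_1,z_2$.

We claim that $\mathcal F_{-1}=0$. A non-zero module in $\mathcal F_{-1}$ has a highest weight vector $v\neq0$, with $e_{12}v=0$ and $(e_{11}-e_{22})v=lv$ for some integer $l\geq0$. In $W_0$ we have $e_{21}e_{12}=(e_{11}+1)e_{22}$. The left-hand side annihilates $v$, whereas the right-hand side multiplies it by $-(l+1)^2/4\neq0$. This proves the claim.

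If $Y\in\mathcal F_n$, then each $\Tor_i^U(M,Y)$ lies in $\mathcal F_{n-1}$. Indeed, it is finite-dimensional because $M$ is a finitely generated right module over a noetherian ring. Its left $U$-action comes from $M$, so it factors through $W_0$, and $e$ acts as $n-1$. Write $\Psi=M\Lot_U-$. It follows that $\Psi^jY_n$ lies in the triangulated subcategory generated by $\mathcal F_{n-j}$. Since $\HH^0(\Psi^nY_n)=M^{\otimes_Un}\otimes_UY_n$ maps onto $Y_0$ by differentiation, we have
\begin{equation}\label{eq:nilpotent}
\Psi^{n+1}Y_n=0\qquad\text{and}\qquad\HH^0(\Psi^nY_n)\neq0.
\end{equation}

We regard complexes of $U$-modules as complexes of $C$-modules through $C\to U$. Let $Y$ be a bounded complex of $U$-modules, with bounded projective resolution $P$. There is an exact sequence of complexes of $C$-modules
\[
0\longrightarrow M\otimes_UP\longrightarrow C\otimes_UP\longrightarrow P\longrightarrow0,
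\]
whose middle term is a bounded complex of projectives. Hence $Y$ has finite flat dimension over $C$ whenever $\Psi Y$ does. By \eqref{eq:nilpotent}, $\fd_CY_n<\infty$.

Applying $U\Lot_C-$ to the sequence gives a triangle
\[
U\Lot_C\Psi Y\longrightarrow Y\longrightarrow U\Lot_CY\longrightarrow(U\Lot_C\Psi Y)[1].
\]
Its second map is split by the natural map $U\Lot_CY\to Y$. Thus $U\Lot_CY\cong Y\oplus(U\Lot_C\Psi Y)[1]$, a familiar formula for trivial extensions (compare \cite{PR73}). Iterating, we see that $(\Psi^nY_n)[n]$ is a summand of $U\Lot_CY_n$. By \eqref{eq:nilpotent}, $\Tor_n^C(U,Y_n)\neq0$. Therefore $n\leq\fd_CY_n<\infty$ for all $n$.
\end{proof}

\section{The question revisited}\label{sec:main}

\begin{thm}\label{thm:B}
Let $B$ be as in Setup~\ref{stp:torus} and let $C$ be any $k$-algebra. The following are equivalent:
\begin{enumerate}
\item[(i)] $R=B\otimes C$ has a flat Gorenstein projective module that is not projective;
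\item[(ii)] $C$ has an impure ray.
\end{enumerate}
If $C$ is finite-dimensional, they hold if and only if the big finitistic dimension of $C$ is infinite.
\end{thm}

\begin{proof}
(ii)$\implies$(i): Combine Proposition~\ref{prp:invisible} and Theorem~\ref{thm:construction}.

(i)$\implies$(ii): By Corollary~\ref{cor:necessary} there is an impure ray $X$ over $R$. It is a complex of flat $C$-modules, and we show that it is not pure acyclic over $C$. Suppose otherwise, so that its cycles are flat over $C$.

For a finite set $J\subseteq\NN$, the ring $R_J=B_J\otimes C$ arises from $C$ by $|J|$ skew Laurent extensions. Each such extension raises the flat dimension of a module by at most one, by the standard exact sequence \cite[7.5.2]{MR01}. So all cycles of $X$ have flat dimension at most $|J|$ over $R_J$. The terms of $X$ are flat over $R_J$, and dimension shifting shows that the cycles are flat over $R_J$. Hence each cycle $Z\cong\varinjlim_JR\otimes_{R_J}Z$ is flat over $R$, a contradiction.

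The last assertion is Proposition~\ref{prp:findim} with $\mathfrak n$ the Jacobson radical, since flat modules over a finite-dimensional algebra are projective.
\end{proof}

Theorem~B follows, as $B$ can be chosen commutative or, by Theorem~\ref{thm:noetherian}, noetherian.

\begin{thm}\label{thm:A}
The following statements hold.
\begin{enumerate}
\item[(a)] There is a two-sided noetherian ring of cardinality $\aleph_\omega$ with a flat Gorenstein projective module that is not projective.
\item[(b)] There is a commutative ring of cardinality $\aleph_\omega$ with such a module.
\item[(c)] There is no such module over a ring of cardinality less than $\aleph_\omega$, nor over a commutative noetherian ring.
\end{enumerate}
\end{thm}

\begin{proof}
Let $k$ be a field of characteristic zero and cardinality $\aleph_\omega$.

(a) Take $B$ generic and $C$ as in Proposition~\ref{prp:noethray}. Then $B\otimes C$ is noetherian by that proposition and Theorem~\ref{thm:noetherian}. It has countable dimension over $k$, and Theorem~\ref{thm:B} provides the module.

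(b) Take all $q_{ij}=1$ and $C$ as in Proposition~\ref{prp:commutative}, and apply Theorem~\ref{thm:B}.

(c) Over a ring of cardinality at most $\aleph_m$, flat modules have projective dimension at most $m+1$ \cite{Sim74}. Some syzygy of a flat Gorenstein projective module is then projective, and Lemma~\ref{lem:contractible} applies. For commutative noetherian rings, use Corollary~\ref{cor:necessary} and Proposition~\ref{prp:commnoeth}.
\end{proof}

\begin{cor}\label{cor:C}
The statements of Theorem~C hold over every ring $R$ with a flat Gorenstein projective module $G$ that is not projective.
\end{cor}

\begin{proof}
Write $G=\Cy^1(T)$ with $T$ totally acyclic.

(a) We have $\fd\Cy^j(T)=0$ for $j\leq1$, and $\fd\Cy^{j+1}(T)\leq\fd\Cy^j(T)+1$ for all $j$. By Lemma~\ref{lem:contractible} these numbers are unbounded, so they take every value $n\geq0$. By the same lemma, no cycle of $T$ has finite projective dimension.

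Let $Z$ be a cycle with $\fd Z=n$. Choose a right module $M$ with $\Tor_n^R(M,Z)\neq0$, and embed it into an injective module $E$. As $\Tor_{n+1}^R(-,Z)=0$, we get $\Tor_n^R(E,Z)\neq0$. Gorenstein flat modules have no higher Tor with $E$, so the Gorenstein flat dimension of $Z$ is at least $n$. It is at most $\fd Z=n$.

(b) The module $G$ is flat, hence Gorenstein flat. If it were PGF, then $\Ext^1_R(G,-)$ would vanish on flat modules by \cite[Thm.~4.4]{SS20}. Then $T^0\to G$, whose kernel is flat, would split.

(c) Apply \cite[Thm.~A]{SV26} to the set $\{G\}$. It yields a hereditary abelian model structure in which every module is fibrant, $G$ is cofibrant, and the trivial cofibrant modules are exactly the projective ones.
\end{proof}

\begin{rmk}
The finite-dimensional complex algebra of infinite finitistic dimension constructed in \cite{OAI26} gives, after extension of scalars, a second noetherian example through Theorem~\ref{thm:B}. In the commutative case, the ring of Proposition~\ref{prp:commutative} is not coherent. We do not know whether flat Gorenstein projective modules are projective over all commutative coherent rings.
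\end{rmk}

\end{document}
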